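# Improved Competitive Ratios for Online Fractional Hedonic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** For online welfare maximization in fractional hedonic games, Bullinger, Romen and Schlenga obtained the competitive ratio $1/(6+4\sqrt2)\approx0.0858$ under free dissolution, and $1/3-1/n$ under random arrival. We improve both results. Under free dissolution we give a randomized $3/16$-competitive algorithm. It is also $3/8$-competitive for edge-weighted matching in general graphs with vertex arrivals and free disposal, where the previous guarantee was $0.1867$. Under random arrival we attain the optimal ratio $1/3$ with no error term. When the number of agents is known, we obtain $0.354$.

## 1. Model and results

There are $n$ agents, with real weights $w(u,v)=w(v,u)$. The welfare of a coalition $C$ is
$$\mathrm{SW}(C)=\frac{2}{|C|}\sum_{\{u,v\}\subseteq C}w(u,v).$$
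The welfare of a partition is the sum over its coalitions, and $\mathrm{OPT}$ is its maximum. Asymmetric valuations reduce to this case by averaging. The welfare of a matching equals its weight.

Agents arrive one at a time and reveal their weights to earlier agents. Each must immediately join an existing coalition or start a new one. We use the two models of Bullinger, Romen and Schlenga [3].

* **Free dissolution.** The order is arbitrary. Before placing the new agent, the algorithm may split one coalition into singletons.
* **Random arrival.** The order is uniformly random, and decisions are irrevocable.

Let $\mathrm{ALG}$ be the algorithm's final welfare. The algorithm is $c$-competitive if $\mathbb E[\mathrm{ALG}]\ge c\cdot\mathrm{OPT}$ on every instance. As in [3], the instance is fixed independently of the algorithm's coins.

### Previous results

*Free dissolution.* The ratio $1/(6+4\sqrt2)$ is achieved in [3], and is shown there to be optimal for deterministic algorithms. For weighted matching, the optimal deterministic ratio is $1/(3+2\sqrt2)$ [2].

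The best randomized ratio I know of for weighted matching with free disposal in general graphs is $0.1867$. It is due to Epstein, Levin, Segev and Weimann [4] and holds even for edge arrivals. A maximum weight matching has welfare at least $\mathrm{OPT}/2$ [8], so this yields about $0.093$ for welfare. Larger matching ratios are known in other settings: more than $1/2$ for one-sided bipartite arrivals [7], $1/2$ for growing trees [9], and $1/4$ when decisions may be postponed until deadlines [1].

*Random arrival.* The ratio $1/3-1/n$ is achieved in [3]. It is also shown there that no algorithm that does not know $n$ has a ratio above $1/3$. For known $n$, Ezra, Feldman, Gravin and Tang [5] obtain the asymptotic ratio $5/12$ for matching. The reduction above turns this into only $5/24$ for welfare, so $1/3-1/n$ remained the best guarantee for large known $n$ as well.

### New results

**Theorem 1.** Under free dissolution, there is a randomized algorithm with $\mathbb E[\mathrm{ALG}]\ge\frac3{16}\mathrm{OPT}$ for every game and every arrival order. It does not know $n$. It maintains a matching whose expected weight is at least $3/8$ of the maximum weight of a fractional matching.

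**Theorem 2.** Under random arrival, there is a polynomial-time randomized algorithm that does not know $n$ and has $\mathbb E[\mathrm{ALG}]\ge\frac13\mathrm{OPT}$ for every game.

**Theorem 3.** Under random arrival with known $n$, there is a randomized algorithm with $\mathbb E[\mathrm{ALG}]\ge0.354\cdot\mathrm{OPT}$ for every game.

Theorem 1 is the main result. It more than doubles the previous guarantees for both welfare and matching. By the upper bound of [3], Theorem 2 is exactly optimal, and Theorem 3 shows that knowing $n$ strictly helps. I do not claim that $3/16$ or $0.354$ is optimal, or that the algorithm of Theorem 3 is efficient.

## 2. Free dissolution: proof of Theorem 1

The algorithm gives each agent a price that depends on the *distribution* of the weight of its current pair. A new agent proposes to one random earlier agent. That agent accepts only if its current weight lies in a low quantile of its own distribution.

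The analysis is primal–dual. Accounting by weight levels is familiar from one-sided free disposal (see [7]). Choosing a water level for each arrival is in the spirit of Wang and Wong [11].

### 2.1 An inequality

Set
$$R=\tfrac83,\qquad \Phi(g)=\tfrac49(g+2g^2)\quad(g\ge0).$$
The function $\Phi$ is increasing and convex, with $\Phi(0)=0$ and $\Phi(1)=4/3$. On $[0,1]$ we have $R-\Phi'(g)=\frac49(5-4g)>0$.

**Lemma 4.** For every $x\in[0,1]$ there is $B\ge0$ such that, for all $g\in[0,1]$,
$$\min\{x,1-g\}\,\bigl(R-\Phi'(g)\bigr)\ \ge\ \Phi(x)+B\bigl(1-\Phi(x)-\Phi(g)\bigr).$$

*Proof.* Multiply by $9/4$. We must show that both $x(5-4g)$ and $(1-g)(5-4g)$ are at least
$$H=(1-B)(x+2x^2)+B\left(\tfrac94-g-2g^2\right).$$

If $x\ge\frac12$, take $B=1$. Then
$$x(5-4g)-H\ge2\left(g-\tfrac14\right)^2+\tfrac18,\qquad (1-g)(5-4g)-H=6\left(g-\tfrac23\right)^2+\tfrac1{12}.$$

If $x<\frac12$, take $B=4x/(3-2x)$. Then $(3-2x)H=4x(3-3x^2-g-2g^2)$, and expanding gives
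$$(3-2x)\bigl[x(5-4g)-H\bigr]=x\bigl[2(2g+x-1)^2+(3x-1)^2+x^2\bigr]\ge0.$$
With $h=1-g$, we also have
$$(3-2x)\bigl[(1-g)(5-4g)-H\bigr]=12h^2+12x^3+3h-22xh.$$
By the AM–GM inequality, $12h^2+12x^3+3h\ge3\sqrt[3]{432}\,xh$. This is at least $22xh$, because $27\cdot432=11664>22^3$. ∎

### 2.2 The algorithm

The algorithm only forms pairs of positive weight. Consider the moment when $v$ arrives. For an earlier agent $u$, let $W_u$ be the weight of its current pair, or $0$ if it is single. Define
$$w_u=w(u,v),\qquad G_u(\theta)=\Pr[W_u>\theta],\qquad p_u=\int_0^\infty\Phi(G_u(\theta))\,d\theta .$$
The probability is over the algorithm's past coins. Thus $G_u$ and the price $p_u$ are deterministic functions of the input seen so far.

If $w_u\le p_u$ for all earlier $u$, then $v$ stays single. Suppose from now on that this is not the case.

Given $q>0$, call $u$ *active* if $w_u>p_u+q$. For active $u$, define $x_u\in(0,1)$, a function $m_u$, and $\pi_u>0$ by
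$$w_u\Phi(x_u)=q,\tag{1}$$
$$m_u(\theta)=\min\{x_u,\,1-G_u(\theta)\}\cdot\mathbf 1[\theta<w_u],\tag{2}$$
$$\int_0^\infty\Phi\bigl(G_u(\theta)+\pi_um_u(\theta)\bigr)\,d\theta=w_u-q.\tag{3}$$
For inactive $u$, put $\pi_u=0$.

**Lemma 5.** These quantities are well defined, and $\sum_u\pi_u=1$ for some $q>0$.

*Proof.* Fix $u$ with $w_u>p_u$, and let $0<q\le w_u-p_u$. Since $0<q/w_u\le1<\Phi(1)$, equation (1) has a unique solution in $(0,1)$. Equation (3) reads
$$\pi_u\int m_u\,\Phi'(G_u)+\tfrac89\pi_u^2\int m_u^2=w_u-p_u-q.$$
Both integrals are positive. Otherwise $G_u=1$ almost everywhere on $[0,w_u)$, which would give $p_u\ge\frac43w_u$. So there is a unique nonnegative solution $\pi_u$.

Both integrals are continuous in $q$ and tend to $0$ as $q\downarrow0$. Hence $\pi_u$ is continuous for $q\in(0,\infty)$, vanishes for $q\ge w_u-p_u$, and tends to infinity as $q\downarrow0$. Apply the intermediate value theorem to $\sum_u\pi_u$. ∎

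Fix the smallest such $q$. Using fresh randomness, the algorithm does the following.

1. Choose one earlier agent $u$ according to the probabilities $\pi_u$.
2. Let $s$ be the realized value of $W_u$. Draw $\xi$ uniformly from the interval $\bigl[\Pr[W_u<s],\Pr[W_u\le s]\bigr]$.
3. If $\xi\le x_u$ and $s<w_u$, dissolve the pair containing $u$, if any, and form $\{u,v\}$. Otherwise leave $v$ single.

At most one coalition is dissolved, so this is a legal move.

### 2.3 The effect of one arrival

The choice of $u$ is independent of the current matching. Given that $u$ is chosen, $\xi$ is therefore uniform on $[0,1]$. Moreover, the events $W_u\le\theta$ and $\xi\le1-G_u(\theta)$ agree almost surely. So, for $0\le\theta<w_u$,
$$\Pr\bigl[\{u,v\}\text{ is formed and }W_u\le\theta\bigr]=\pi_um_u(\theta).\tag{4}$$

In what follows, sums over $u$ range over the active agents. Forming $\{u,v\}$ raises the weight of the matching by $w_u-W_u=\int_0^{w_u}\mathbf 1[W_u\le\theta]\,d\theta$. By (4), the expected gain is
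$$\Delta=\sum_u\pi_u\int_0^{w_u}m_u(\theta)\,d\theta.\tag{5}$$

The weight held by an earlier agent can increase only if that agent is paired with $v$. Hence the price of an inactive agent does not increase. For active $u$, put $g_u=G_u+\pi_um_u$. Since $\pi_u\le1$, we have $G_u\le g_u\le1$. By (4), $G_u^{\rm new}\le g_u$, so (3) gives
$$p_u^{\rm new}\le w_u-q.\tag{6}$$

For the new agent, $G_v^{\rm new}(\theta)\le\sum_u\pi_ux_u\mathbf 1[\theta<w_u]$. Jensen's inequality and (1) give
$$p_v^{\rm new}\le\sum_u\pi_uw_u\Phi(x_u)=q.\tag{7}$$

### 2.4 The dual solution

We maintain deterministic numbers $y_a\ge0$, one for each agent that has arrived, with three properties:

* **(a)** $y_a\ge p_a$ for every agent $a$;
* **(b)** $y_a+y_b\ge w(a,b)$ for all distinct agents $a,b$;
* **(c)** $\sum_a y_a$ is at most $R$ times the expected weight of the current matching.

If $w_u\le p_u$ for all earlier $u$, set $y_v=0$. All three properties persist.

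Otherwise, set $y_v=q$ and increase $y_u$ by $\delta_u=w_u-q-p_u>0$ for each active $u$. By (a) before the step, every earlier agent $u$, active or not, now has $y_u\ge w_u-q$. This proves (b). Together with (6) and (7), it also proves (a).

For (c), convexity and (3) give
$$\delta_u=\int_0^{w_u}\bigl(\Phi(g_u)-\Phi(G_u)\bigr)\le\pi_u\int_0^{w_u}m_u\,\Phi'(g_u).$$
On $[0,w_u)$ we have $m_u\ge\min\{x_u,1-g_u\}$. Let $B_u\ge0$ be the number that Lemma 4 provides for $x_u$. Using (5), Lemma 4, (1) and (3), in this order,
$$\begin{aligned}
R\Delta-\sum_u\delta_u
&\ge\sum_u\pi_u\int_0^{w_u}\min\{x_u,1-g_u\}\bigl(R-\Phi'(g_u)\bigr)\\
&\ge\sum_u\pi_u\int_0^{w_u}\Bigl[\Phi(x_u)+B_u\bigl(1-\Phi(x_u)-\Phi(g_u)\bigr)\Bigr]\\
&=\sum_u\pi_u\Bigl[q+B_u\Bigl(w_u-q-\int_0^{w_u}\Phi(g_u)\Bigr)\Bigr]\\
&\ge q.
\end{aligned}$$
The total increase of the $y$'s is $q+\sum_u\delta_u\le R\Delta$. This proves (c).

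At the end, (b) shows that every fractional matching has weight at most $\sum_ay_a$. By (c), this is at most $\frac83\mathbb E[\mathrm{ALG}]$. Property (b) also gives, for every coalition $C$,
$$\mathrm{SW}(C)\le\frac2{|C|}\sum_{\{a,b\}\subseteq C}(y_a+y_b)=\frac{2(|C|-1)}{|C|}\sum_{a\in C}y_a.$$
Hence $\mathrm{OPT}\le2\sum_ay_a\le\frac{16}3\mathbb E[\mathrm{ALG}]$. This proves Theorem 1. ∎

**Implementation.** It suffices to store the probability that each pair is currently present. These numbers determine every $G_u$, and steps 1–3 update them explicitly. Each arrival requires solving one scalar equation for $q$.

## 3. Random arrival: preliminaries

Both remaining algorithms recompute an optimal structure on the agents seen so far, and follow it for the newest agent. This approach comes from [10, 5, 3].

Let $a_t$ be the $t$-th agent and $N_t=\{a_1,\dots,a_t\}$. Write $w^+=\max\{w,0\}$, with $w^+(v,v)=0$.

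Each agent is *open* on arrival and may later be *closed* for good. To *link* the new agent $v$ to an open agent $u$ means to close both and, if $w(u,v)>0$, to form $\{u,v\}$. Open agents are single, so a link is always legal. It gains $w^+(u,v)$.

Each agent receives an independent uniform label in $[0,1]$, used to break ties. The labels are independent of the arrival order, and we condition on them throughout. The structure computed on a set $S$ then depends only on $S$, and not on the order in which $S$ arrived. We repeatedly use the following fact.

**(E)** Given $N_t=S$, the agent $a_t$ is uniform in $S$. Given also $a_t=v$, the state after step $t-1$ has the same law as it has given only $N_{t-1}=S\setminus\{v\}$.

Fix an optimal partition, and let $\mathcal C$ be its set of coalitions of size at least two. For $|A|\ge2$, let $\bar w(A)$ be the average of $w^+$ over the pairs in $A$. Then
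$$\mathrm{OPT}\le\sum_{C\in\mathcal C}(|C|-1)\,\bar w(C).\tag{8}$$
A uniformly random cyclic permutation $\lambda$ of $A$ satisfies
$$\mathbb E\sum_{v\in A}w^+(v,\lambda(v))=|A|\,\bar w(A).\tag{9}$$

For $j\in\{2,3\}$, define
$$Q_j(S)=\sum_{C\in\mathcal C:\ |C\cap S|\ge j}|C\cap S|\,\bar w(C\cap S).$$
Given $|C\cap N_t|=i\ge2$, the set $C\cap N_t$ is a uniform $i$-subset of $C$. So $\bar w(C\cap N_t)$ has conditional mean $\bar w(C)$. Also, $a_t\in C$ has conditional probability $i/t$. Therefore
$$\frac1t\,\mathbb E\,Q_j(N_t)=\sum_{C\in\mathcal C}\bar w(C)\Pr\bigl[a_t\in C,\ |C\cap N_t|\ge j\bigr].\tag{10}$$

## 4. Unknown $n$: proof of Theorem 2

We use the artificial closing of agents from [3], but start the process in its stationary state. No waiting phase is then needed.

Close $a_1$ with probability $2/3$. At step $t\ge2$, let $S=N_t$ and $v=a_t$. Compute a permutation $\lambda$ of $S$ maximizing $\sum_{u\in S}w^+(u,\lambda(u))$. This is an assignment problem, so it takes polynomial time. Then do the following.

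1. If $\lambda(v)\ne v$ and $\lambda(v)$ is open, link $v$ to $\lambda(v)$.
2. If $\lambda(v)=v$, close $v$ with probability $1/3$.
3. Close each fixed point of $\lambda$ other than $v$ with probability $1/(t-1)$.

We claim that, given $N_t=S$, each $u\in S$ is open after step $t$ with probability exactly $1/3$. This holds for $t=1$. For $t\ge2$, use induction and (E), and consider the $t$ equally likely values of $a_t$.

* Suppose $\lambda(u)\ne u$. Then $u$ is open with probability $2/3$ if $a_t=u$, with probability $0$ if $a_t=\lambda^{-1}(u)$, and with probability $1/3$ in the other $t-2$ cases.
* Suppose $\lambda(u)=u$. Then $u$ is open with probability $2/3$ if $a_t=u$, and with probability $\frac13\cdot\frac{t-2}{t-1}$ in the other $t-1$ cases.

In both situations the average is $1/3$, which proves the claim.

By the claim and (E), the expected gain at step $t$, given $N_t=S$, is
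$$\frac1{3t}\sum_{v\in S}w^+(v,\lambda(v)).$$
Compare $\lambda$ with the permutation that is a random cycle on each $C\cap S$ of size at least two and fixes all other agents. By (9), the gain is at least $Q_2(S)/(3t)$.

For each $C\in\mathcal C$, exactly $|C|-1$ steps $t$ have $a_t\in C$ and $|C\cap N_t|\ge2$. Summing (10) over $t$ and using (8),
$$\mathbb E[\mathrm{ALG}]\ge\frac13\sum_{C\in\mathcal C}(|C|-1)\bar w(C)\ge\frac13\mathrm{OPT}.\qquad∎$$

## 5. Known $n$: proof of Theorem 3

An initial waiting phase, as in [5], improves the above analysis for small optimal coalitions but worsens it for large ones. We compensate by giving late arrivals a *second choice*. The key step is an upper bound on the probability that two agents are open simultaneously. It ensures that the second choice is often open when the first is closed.

### 5.1 Padding and parameters

Let $M\ge8n+12$ be a multiple of $12$, chosen sufficiently large in terms of $n$ alone. The algorithm simulates $M-n$ dummy agents, all of whose weights are zero. Since it knows $n$, it can interleave them with the real agents so that all $M$ agents arrive in uniformly random order. A link involving a dummy forms no coalition. Section 3 applies to the padded sequence, with the same family $\mathcal C$.

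Let $d_t=1/9$ for $t>2M/3$, and $d_t=0$ otherwise. Put $f_{M/4}=F_{M/4}=1$, and for $t>M/4$ define
$$tf_t=(t-3)f_{t-1}+1-2d_t,\qquad tF_t=(t-4)F_{t-1}+2f_{t-1}.\tag{11}$$

Let $d(s)=\frac19\mathbf 1[s>\frac23]$. The recursions (11) form an Euler scheme with step $1/M$ for the linear system
$$sf'=1-3f-2d,\qquad sF'=2f-4F,\qquad f(\tfrac14)=F(\tfrac14)=1.$$
The coefficients are smooth on each of the two intervals below. Hence $f_t-f(t/M)$ and $F_t-F(t/M)$ tend to $0$ uniformly in $t$ as $M\to\infty$. Substitution verifies that the continuous solution is
$$\begin{array}{lll}
f=\dfrac13+\dfrac1{96s^3},&F=\dfrac16+\dfrac1{48s^3}-\dfrac1{512s^4}&\text{on }[\frac14,\frac23],\\[3mm]
f=\dfrac7{27}+\dfrac K{s^3},&F=\dfrac7{54}+\dfrac{2K}{s^3}-\dfrac L{s^4}&\text{on }[\frac23,1],
\end{array}$$
where $K=\frac1{96}+\frac{16}{729}<0.033$ and $L=\frac1{512}+\frac{16}{729}>0.023$.

The maximum of $Kz^3-Lz^4$ over $z>0$ is $\frac K4\bigl(\frac{3K}{4L}\bigr)^3<0.011$. So on $[\frac23,1]$ we have $f-F>\frac7{54}-0.011>\frac19$. For large $M$, it follows that
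$$f_{t-1}-F_{t-1}\ge d_t\qquad\text{for all }t>2M/3.\tag{12}$$

### 5.2 The algorithm

The first $M/4$ agents are left open. At step $t>M/4$, let $S=N_t$ and $v=a_t$. Call two permutations $\lambda,\mu$ of $S$ *admissible* if $u,\lambda(u),\mu(u)$ are distinct for every $u\in S$. Choose an admissible pair maximizing
$$f_{t-1}\sum_{u\in S}w^+(u,\lambda(u))+d_t\sum_{u\in S}w^+(u,\mu(u)).\tag{13}$$

1. If $\lambda(v)$ is open, link $v$ to it.
2. Otherwise, if $d_t>0$ and $\mu(v)$ is open, link $v$ to $\mu(v)$ with probability $d_t/r$, where
$$r=\Pr\bigl[\lambda(v)\text{ closed and }\mu(v)\text{ open after step }t-1\ \big|\ N_{t-1}=S\setminus\{v\}\bigr].$$

In the definition of $r$, the agents $\lambda(v)$ and $\mu(v)$ are held fixed. The algorithm can compute $r$ by averaging its own behaviour over all orders of $S\setminus\{v\}$. Scaling an acceptance probability in this way is a standard device in contention resolution; see [6].

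**Lemma 6.** The algorithm is well defined. For $t\ge M/4$, given $N_t=S$, after step $t$:

* (i) each agent of $S$ is open with probability exactly $f_t$;
* (ii) any two distinct agents of $S$ are both open with probability at most $F_t$.

*Proof.* Both statements hold at $t=M/4$. Assume them for $t-1$. If $d_t>0$, then $r\ge f_{t-1}-F_{t-1}\ge d_t$ by (12), so step 2 is well defined. By (E), given $N_t=S$ and $a_t=v$,
$$\Pr[v\text{ links to }\lambda(v)]=f_{t-1},\qquad\Pr[v\text{ links to }\mu(v)]=d_t.\tag{14}$$

For (i), fix $u\in S$. The agents $u,\lambda^{-1}(u),\mu^{-1}(u)$ are distinct. The probability that $u$ is open after step $t$ is:

* $1-f_{t-1}-d_t$ if $v=u$;
* $0$ if $v=\lambda^{-1}(u)$;
* $f_{t-1}-d_t$ if $v=\mu^{-1}(u)$;
* $f_{t-1}$ for the other $t-3$ values of $v$.

By (11), the average is $f_t$.

For (ii), fix $u\ne u'$. The agent $\lambda(v)$ is always closed after step $t$. So for the two values of $v$ with $\lambda(v)\in\{u,u'\}$, the probability that both are open is $0$.

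For each of the other $t-2$ values, this probability is at most $f_{t-1}$, because at least one of $u,u'$ arrived earlier. At least $t-4$ of these values lie outside $\{u,u'\}$, and for them the probability is also at most $F_{t-1}$. The average is therefore at most $\bigl((t-4)F_{t-1}+2f_{t-1}\bigr)/t=F_t$. ∎

### 5.3 Comparison with the optimum

By (14), the expected gain at step $t>M/4$, given $N_t=S$, is $1/t$ times the maximum of (13). To bound this maximum, note that $S$ contains at least $n+3$ dummies. Build a random admissible pair as follows.

* On each $C\cap S$ of size at least three, let $\lambda$ be a uniformly random cycle and $\mu=\lambda^{-1}$.
* For each $C\cap S=\{a,b\}$ of size two, take two unused dummies $a',b'$. Set $\lambda=(a\,b)(a'\,b')$ and $\mu=(a\,a')(b\,b')$ on these four agents.
* At most $n$ dummies have been used, so at least three agents remain. On them, use any cycle and its inverse.

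By (9), the maximum of (13) is at least $f_{t-1}Q_2(S)+d_tQ_3(S)$. Summing (10) over $t$ gives
$$\mathbb E[\mathrm{ALG}]\ge\sum_{C\in\mathcal C}\bar w(C)\,V^M_{|C|},\qquad V_k^M=\mathbb E\Bigl[\sum_{i=2}^kf_{T_i-1}\mathbf 1[T_i>M/4]+\sum_{i=3}^kd_{T_i}\Bigr],\tag{15}$$
where $T_1<\dots<T_k$ is a uniform $k$-subset of $\{1,\dots,M\}$.

Extend $f$ by zero on $[0,\frac14)$. Let $U_1<\dots<U_k$ be the order statistics of $k$ independent uniform points in $[0,1]$. The functions $f$ and $d$ are bounded and piecewise continuous. So, for fixed $k$,
$$\lim_{M\to\infty}V_k^M=V_k:=\mathbb E\Bigl[\sum_{i=2}^kf(U_i)+\sum_{i=3}^kd(U_i)\Bigr].$$

**Lemma 7.** $V_k>0.354\,(k-1)$ for every $k\ge2$.

*Proof.* For $k=2$, direct integration gives
$$V_2=\int_0^12s\,f(s)\,ds=\frac38-\frac{14}{729}>0.355.$$

Let $\alpha=f+d$ and $I=\int_0^1\alpha$. On $[\frac14,1]$ we have $(sf)'=1-2\alpha$, so
$$I=\frac{1-f(1)}2=\frac{262}{729}-\frac1{192}>0.3541.$$
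For $k\ge3$,
$$V_k=kI-\mathbb E\,\alpha(U_1)-\mathbb E\,d(U_2).$$

The function $\alpha$ vanishes below $\frac14$, is at most $1$ everywhere, and is at most $\frac58$ on $[\frac13,1]$. For $k\ge4$ this gives $\mathbb E\,\alpha(U_1)\le(3/4)^k\le\frac{81}{256}$. For $k=3$ it gives
$$\mathbb E\,\alpha(U_1)\le\left(\tfrac34\right)^3-\tfrac38\left(\tfrac23\right)^3<\tfrac{81}{256}.$$

The probability $\Pr[U_2>\frac23]$ equals $\frac7{27}$ for $k=3$ and decreases with $k$. Hence $\mathbb E\,d(U_2)\le\frac7{243}$.

Since $\frac{81}{256}+\frac7{243}<0.346<I$, we conclude that $V_k>(k-1)I$. ∎

Only the finitely many sizes $2\le k\le n$ occur in (15). By Lemma 7, we can choose $M$, depending only on $n$, so that (12) holds and $V_k^M\ge0.354\,(k-1)$ for all these $k$. Then (15) and (8) give $\mathbb E[\mathrm{ALG}]\ge0.354\cdot\mathrm{OPT}$. This proves Theorem 3. ∎
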